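# An Exact Tunneling Criterion for Global Convergence of Quantization-based Optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

The diffusion model of quantization-based optimization can leave a local minimum, and this ability has been identified with tunneling in an associated Schrödinger equation. We determine exactly when tunneling leads to the global minimum. For a smooth multimodal objective and an arbitrary monotone schedule, possibly with jumps, the objective value converges to its minimum if and only if certain finite Markov chains, built from the Schrödinger operator, are absorbed. For a Morse objective with maximal depth $d^*$ and inverse temperature $\beta(t)$, the condition is $\int^\infty e^{-d^*\beta(t)}dt=\infty$. This extends Hajek's finite-state theorem to diffusions in every dimension, including the critical case. For real-analytic objectives, divergence of the time integral of the spectral gap implies convergence. We show that this implication fails for an infinitely differentiable objective.

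## 1 Introduction

Stochastic global optimization methods such as simulated annealing use noise to leave local minima and then gradually remove it. On a finite state space, Hajek [6] found the exact requirement: a monotone schedule succeeds if and only if $\sum_t e^{-d^*\beta(t)}=\infty$, where $d^*$ is the largest depth of a non-global minimum. Quantization-based optimization obtains its noise by rounding the objective value. Seok and Cho modeled it as a diffusion [14], related the diffusion to a Schrödinger equation [15, 16], and argued that tunneling permits escape from a local minimum. A positive escape probability, however, does not decide whether the global minimum is found.

For diffusions, the sharp results concern logarithmic schedules. With a unique global minimizer, $\beta(t)=c^{-1}\log t$ succeeds for $c>d^*$ and fails for $c<d^*$, as Holley, Kusuoka and Stroock [8] proved on compact manifolds. Miclo [10] studied logarithmic schedules that cool too fast, Fournier and Tardif [4] proved convergence on $\mathbf R^n$ under a weak integrability condition, and Tang and Zhou [17] obtained rates. The closest work is by Wang and Zhu [18], who give an integral test for repeated crossings between two global wells. Their schedules are combinations of $\log t$, $\log\log t$ and $\log\log\log t$, and they assume power-logarithmic well masses and a prescribed capacity asymptotic. None of these schedule classes contains the geometric staircase of the quantization parameter. To our knowledge, no necessary and sufficient condition covering all monotone schedules has been given for the diffusion.

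In this paper we give such a condition, with no restriction on the number or degeneracy of the critical points (Theorem 1). We then reduce it to the divergence of a time-integrated tunneling rate for broad classes of objectives (Theorem 2 and Corollary 3). In addition, we construct a smooth objective for which this last reduction is impossible (Proposition 4). All results concern the diffusion model. We do not address how well it approximates the discrete search algorithm.

## 2 Definitions and Assumptions

Quantization rounds the objective to a grid of step $Q_p^{-1}(t)$. Here $Q_p(t)=\eta\, b^{\bar h(t)}$ with $\eta>0$, $b>1$ and an integer-valued $\bar h(t)\uparrow\infty$. The model of [15] is

$$dX_t=-\nabla f(X_t)\,dt+\sqrt{2/\beta(t)}\,dW_t,\qquad \beta(t)=2Q_p^2(t)/C_q. \tag{1}$$

We study this equation for a general schedule $\beta$.

**Assumption.** The objective $f\in C^\infty(\mathbf R^n)$ has minimum $0$, tends to infinity at infinity, and satisfies $\int e^{-\beta_0f}dx<\infty$ for some $\beta_0>0$. The schedule is positive, nondecreasing and right-continuous, and $\beta(t)\to\infty$. The solution of (1) does not explode.

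Non-explosion is automatic for step schedules, by the volume test [5]. It holds for every schedule if $\Delta f\le C(1+f)$, by Itô's formula. The initial law is arbitrary. By Girsanov's theorem, $X_t$ has an almost everywhere positive density $\rho_t$ for $t>0$. We shift time so that $\beta(0)\ge\beta_0$, and we say that the algorithm *succeeds* if $f(X_t)\to0$ in probability.

**Definition 1.** If $f(x)>0$, the *depth* $D(x)$ is the infimum of $r>0$ such that the component of $\{f<f(x)+r\}$ containing $x$ meets $\{f<f(x)\}$. It is upper semicontinuous on each level set, so $d_h=\max_{f=h}D$ exists for $h>0$. We call $h$ a *trapping level* if $d_h>0$.

Fix $h>0$. Put $d=d_h$ if $h$ is a trapping level, and let $d>0$ be arbitrary otherwise. Finitely many components $O_1,\dots,O_M$ of $\{f<h+d\}$ meet the compact set $\{f\le h\}$. Those on which $\min f=h$ are the *traps* $O_1,\dots,O_N$, and the others are the *sinks*. There is always a sink, and $N\ge1$ exactly when $h$ is a trapping level. Define

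$$K_j=O_j\cap\{f\le h+d/2\},\qquad w=e^{-\beta(f-h)},\qquad \pi_j=\int_{K_j}w,$$

$$\langle u\rangle_j=\frac1{\pi_j}\int_{K_j}uw,\qquad \mathcal E(u,g)=\frac1\beta\int\nabla u\cdot\nabla g\;w,\qquad \mathcal E(u)=\mathcal E(u,u).$$

The standard substitution $\psi=u\sqrt w$ turns $\mathcal E(u)$ into the energy of the Schrödinger operator

$$H_\beta=-\frac1\beta\Delta+\frac\beta4|\nabla f|^2-\frac12\Delta f .$$

We write $\Lambda(\beta)$ for its spectral gap. The number $\sqrt{\pi_j}\langle u\rangle_j$ is the overlap of $\psi$ with the normalized restriction of the ground state to $K_j$.

**Definition 2.** Let $\mathcal V=\{u\in H^1_{\rm loc}:\mathcal E(u)<\infty\}$, a Hilbert space with squared norm $\mathcal E(u)+\langle u\rangle_1^2$. Let $u_j$ minimize $\mathcal E$ subject to $\langle u_j\rangle_k=\mathbf 1_{j=k}$ for all $k\le M$. The *tunneling matrix* and the *tunneling rate* are

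$$T_{jk}=\mathcal E(u_j,u_k),\qquad \lambda_h(\beta)=\min\Big\{z^\top Tz:\ \sum_{j\le N}\pi_jz_j^2=1,\ z_k=0\text{ for }k>N\Big\}.$$

This matrix is a variant of the interaction matrix of [7] and of the capacities of [3]. Each $u_j$ is $\mathcal E$-orthogonal to the functions whose means all vanish. Hence, for $g\in\mathcal V$,

$$\mathcal E(u_j,g)=\sum_kT_{jk}\langle g\rangle_k,\qquad \sum_kT_{jk}=0,\qquad z^\top Tz=\min_{\langle u\rangle=z}\mathcal E(u). \tag{2}$$

Compactly supported functions are dense in $\mathcal V$, so $z^\top Tz$ is upper semicontinuous in $\beta$. In particular, $T$ is measurable and locally bounded.

**Definition 3.** Put $c_{jk}=\max(-T_{jk},0)$. The *tunneling chain* jumps from a trap $j$ to a state $k$ at rate $c_{jk}/\pi_j$, evaluated at $\beta(t)$, and is absorbed at the sinks. The level $h$ *drains* if absorption is almost sure from every starting time and state.

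The occupation probabilities $q=(q_j)_{j\le N}$ solve

$$\dot q_j=(Aq)_j:=\sum_{k\le M}c_{jk}(x_k-x_j), \tag{3}$$

where $x_k=q_k/\pi_k$ on traps and $x_k=0$ on sinks. The propagator $S(t,r)$ of (3) contracts the $\ell^1$ norm $|\cdot|$.

## 3 Derivation of the Tunneling Criterion

### 3.1 Derivation of the Tunneling Chain from the Fokker–Planck Equation

**Theorem 1.** *Suppose that $f$ has a trapping level. The algorithm succeeds if and only if every trapping level drains. If a trapping level $h$ does not drain, then $\liminf_{t\to\infty}\mathbb P(f(X_t)\ge h)>0$.*

Reduction to a finite chain is a familiar method at constant temperature [2]. Here the errors must be controlled over infinite time and across arbitrarily large jumps of $\beta$. We first show that a Gibbs upper bound on the density survives any cooling, provided a small amount of mass is discarded. The device is a one-sided version of Jarzynski's Feynman–Kac weight [9]. Unnormalized Gibbs weights are also used in [4].

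For $a>0$, put

$$v_t=e^{-\beta(t)(f-a)},\qquad \omega_a(t)=\int_{\{f>a\}}v_t .$$

By dominated convergence, $\omega_a(t)\downarrow0$.

**Lemma 1.** *Let $\sigma_s\le\kappa v_s$ be a sub-probability density, with $s>0$ and $\kappa\le1$. Start (1) from $\sigma_s$ at time $s$ and kill it with survival probability $\exp(-\int_{(s,t]}(f(X_r)-a)_+\,d\beta(r))$. The surviving density $\sigma_t$ satisfies*

$$\sigma_t\le\kappa v_t,\qquad \int\sigma_s-\int\sigma_t\le\kappa\,\omega_a(s),\qquad \int_s^\infty\frac1{\beta(t)}\int\Big|\nabla\frac{\sigma_t}{v_t}\Big|^2v_t\,dx\,dt\le\frac12. \tag{4}$$

*Proof.* First let $\beta$ be a step function, and put $G=\sigma/v$. Between jumps, $G$ evolves under a conservative symmetric Markov semigroup on $L^2(v)$. The mass and the bound $G\le\kappa$ are preserved, and

$$\frac{d}{dt}\int G\sigma=-\frac2\beta\int|\nabla G|^2v .$$

A jump of size $\theta$ multiplies $\sigma$ by $e^{-\theta(f-a)_+}$ and $G$ by $e^{-\theta(a-f)_+}$. Thus both $G$ and $\int G\sigma$ decrease. The lost mass is at most $\kappa\int_{\{f>a\}}v\,(1-e^{-\theta(f-a)})$, which is $\kappa$ times the decrease of $\omega_a$. Since $\int G\sigma\le1$ initially, (4) follows.

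For a general schedule, use the step functions $\beta(s)+\lfloor i(\beta-\beta(s))\rfloor/i$. They converge uniformly to $\beta$ as $i\to\infty$. The paths converge locally uniformly in probability, and the survival weights converge in probability. The densities therefore converge weakly. The first two bounds pass to the limit, and the third follows by weak lower semicontinuity. ∎

Define $m_t(a)=\int\min(\rho_t,v_t)$. Lemma 1 with $\sigma_s=\min(\rho_s,v_s)$ gives $m_t(a)\ge m_s(a)-\omega_a(s)$ for $t\ge s$. So $m(a)=\lim_t m_t(a)$ exists, and it is nondecreasing in $a$. Moreover,

$$\liminf_{t\to\infty}\mathbb P(f(X_t)\le a)\ge m(a),\qquad \lim_{a\to\infty}m(a)=1. \tag{5}$$

The first statement follows from $m_t(a)\le\mathbb P(f(X_t)\le a)+\omega_a(t)$. For the second, fix $s$ and $R>0$, and take $\kappa=Re^{-\beta(s)a}$ with $a$ large. Lemma 1 gives

$$m(a)\ge\int\min(\rho_s,Re^{-\beta(s)f})-R\int_{\{f>a\}}e^{-\beta(s)f}.$$

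Now let $a\to\infty$ and then $R\to\infty$.

We next work at a fixed level $h$. Choose connected finite unions of open balls $U_j$ with $K_j\subset U_j$ and $\overline{U_j}\subset O_j$. By compactness, there is $\gamma\in(0,d/4]$ such that

- $f\le h+d-2\gamma$ on every $U_j$;
- $f\ge h+2\gamma$ outside $\bigcup_jK_j$;
- $\min_{K_j}f\le h-\gamma$ for every sink.

Put $\delta=\gamma/10$. We write $F\lesssim F'$ if $F\le e^{o(\beta)}F'$ as $\beta\to\infty$, uniformly in the functions and densities involved. We write $\tilde O(F')$ for a term whose absolute value is $\lesssim F'$. Since $f$ is locally Lipschitz, $c\beta^{-n}\le\pi_j\le C$ for traps and $\pi_j\gtrsim e^{\gamma\beta}$ for sinks.

Call $\sigma$ *admissible* if $0\le\sigma\le e^{\delta\beta}w$ and $\int\sigma\le1$. Such a density has mass $\tilde O(e^{-\gamma\beta})$ outside $\bigcup_jK_j$. Each density $\mathbf 1_{K_j}w/\pi_j$ is admissible for large $\beta$. We write $\sigma(B)=\int_B\sigma$, and $[u]_B$ for the Lebesgue mean of $u$ over $B$. The next estimate uses a covering argument in the manner of [8].

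**Lemma 2.** *For $u\in\mathcal V$, admissible $\sigma$ and $j\le M$,*

$$|\langle u\rangle_j-[u]_{U_j}|+\int_{K_j}|u-\langle u\rangle_j|\,\sigma\lesssim e^{(d/2-\gamma)\beta}\mathcal E(u)^{1/2}.$$

*Proof.* The Poincaré inequality on $U_j$ gives

$$\int_{U_j}(u-[u]_{U_j})^2dx\lesssim e^{(d-2\gamma)\beta}\mathcal E(u). \tag{6}$$

Cover $K_j$ by finitely many balls $B\subset U_j$ on which $f$ oscillates by at most $\gamma$. By (6), $|[u]_B-[u]_{U_j}|$ obeys the asserted bound. The Cauchy–Schwarz and Poincaré inequalities on $B$ give

$$\Big(\int_B|u-[u]_B|\,\sigma\Big)^2\le e^{\delta\beta}\int_B(u-[u]_B)^2w\lesssim e^{(\delta+\gamma)\beta}\mathcal E(u).$$

Since $\delta+\gamma\le d-2\gamma$, the asserted bound holds for $\int_{K_j}|u-[u]_{U_j}|\sigma$. Taking $\sigma=\mathbf 1_{K_j}w/\pi_j$ bounds $|\langle u\rangle_j-[u]_{U_j}|$, and the triangle inequality completes the proof. ∎

**Lemma 3.** *We have $T_{jk}=\tilde O(e^{-d\beta})$, and $c_{jk}=-T_{jk}+\tilde O(e^{-(d+\gamma)\beta})$ for $j\ne k$. For every trap $j$ and $u\in\mathcal V$,*

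$$|\langle u\rangle_j|\le\max_{k>N}|\langle u\rangle_k|+\tilde O(e^{d\beta/2})\,\mathcal E(u)^{1/2}. \tag{7}$$

*In particular, $\lambda_h\gtrsim e^{-d\beta}$.*

*Proof.* Test (2) with $\mathbf 1_{O_j}\phi(f)$, where $\phi$ is smooth, equals $1$ below $h+d-2\epsilon$ and vanishes above $h+d-\epsilon$. This gives $T_{jj}\le C_\epsilon e^{-(d-2\epsilon)\beta}$ for every small $\epsilon>0$. Positive semidefiniteness bounds the other entries.

For $j\neq k$, let $u=u_j-u_k$. By Lemma 2, the vector of means of $|u|$ is $e_j+e_k+\tilde O(e^{-\gamma\beta})$. Since $\mathcal E(|u|)=\mathcal E(u)$, (2) yields

$$T_{jj}+T_{kk}+2T_{jk}\le T_{jj}+T_{kk}-2T_{jk}+\tilde O(e^{-(d+\gamma)\beta}).$$

This proves the second claim.

Finally, let $j$ be a trap, so that $d=d_h$. For every $\epsilon>0$, a path in $\{f<h+d+\epsilon\}$ joins $K_j$ to $K_k$ for some sink $k$. Join $U_j$ to $U_k$ by balls along this path. The Poincaré inequality on the union gives

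$$|[u]_{U_j}-[u]_{U_k}|^2\le C_\epsilon\,\beta e^{(d+\epsilon)\beta}\mathcal E(u).$$

Together with Lemma 2, this proves (7). ∎

The next lemma lets us avoid differentiating $u_j$ in $\beta$.

**Lemma 4.** *For each trap $j$ and large $\beta'$, there is a compactly supported $\hat u_j\in H^1$ with $0\le\hat u_j\le1$ and the following property. Whenever $|\beta-\beta'|\le e^{-\gamma\min(\beta,\beta')/2}$ and $\sigma$ is admissible at $\beta$,*

$$\int\hat u_j\sigma=\sigma(K_j)+\tilde O(e^{-\gamma\beta}),\qquad \mathcal E(\hat u_j-u_j)\lesssim e^{-(d+\gamma/2)\beta},$$

*where $\mathcal E$ and $u_j$ are taken at $\beta$.*

*Proof.* Fix a smooth compactly supported $\zeta$ with values in $[0,1]$ that equals $1$ on $\{f\le h+2d\}$. Let $\hat u_j$ be $\zeta$ times the truncation to $[0,1]$ of the minimizer $u_j$ at $\beta'$. Write $R$ for any term $\tilde O(e^{-(d+\gamma/2)\beta})$.

Truncation does not increase the energy, $\mathcal E(\zeta)\lesssim e^{-2d\beta}$, and $f$ is bounded on the support of $\zeta$. Therefore

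$$\mathcal E_\beta(\hat u_j)\le(1+C|\beta-\beta'|)\,\mathcal E_{\beta'}(\hat u_j)\le T_{jj}(\beta')+R. \tag{8}$$

Lemma 2 applied to the minimizer gives $\langle\hat u_j\rangle_k=\mathbf 1_{j=k}+\tilde O(e^{-\gamma\beta})$ at $\beta'$. The same holds at $\beta$, because both means are within $\tilde O(e^{-\gamma\beta})$ of $[\hat u_j]_{U_k}$. Applying Lemma 2 on each $K_k$ now proves the first claim.

By (2) and (8), $T_{jj}(\beta)\le T_{jj}(\beta')+R$. Exchanging $\beta$ and $\beta'$ gives the reverse inequality. Hence, at $\beta$,

$$\mathcal E(\hat u_j-u_j)=\mathcal E(\hat u_j)-2\sum_kT_{jk}\langle\hat u_j\rangle_k+T_{jj}\le R. \qquad∎$$

From now on, apply Lemma 1 with $a=h+\delta$ and $\kappa=1$. Then $v=e^{\delta\beta}w$, so $\sigma_t$ is admissible. Put $g=\sigma_t/w$ and $p(t)=(\sigma_t(K_j))_{j\le N}$. The last bound in (4) becomes

$$\int_s^\infty e^{-\delta\beta(t)}\mathcal E(g)\,dt\le\frac12. \tag{9}$$

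**Lemma 5.** *There is a function $\varepsilon(r)\to0$, independent of $s$ and $\sigma_s$, such that for large $r$ and $s\le r\le t$,*

$$|p(t)-S(t,r)p(r)|\le\varepsilon(r)+\int_r^te^{-(d+2\delta)\beta(\tau)}d\tau. \tag{10}$$

*Proof.* Divide each interval $[i,i+1)$ of the $\beta$-axis into $\lceil e^{\gamma(i+1)/2}\rceil$ equal half-open cells. While $\beta(t)$ lies in a cell, take $\hat u_j$ at the left endpoint $\beta'$ and set $y_j=\int\hat u_j\sigma_t$. By Lemma 4, $y=p+\tilde O(e^{-\gamma\beta})$. The vector $y$ changes in three ways.

*Killing.* Its contribution after time $r$ has total variation at most $N\omega_a(r)$, by Lemma 1.

*A change of cell.* Compare $y$ with $p$ just before and just after the change. Apart from the mass killed at that instant, the jump is $\tilde O(e^{-\gamma\beta'})$, where $\beta'$ belongs to the cell being left. Each cell is left at most once. The total is thus bounded by a tail of the convergent series $\sum_ie^{\gamma i/2}e^{-(\gamma-o(1))i}$.

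*Diffusion.* The weak Fokker–Planck equation contributes $-\mathcal E(\hat u_j,g)\,dt$. By (2),

$$-\mathcal E(\hat u_j,g)=\sum_{k\ne j}(-T_{jk})\big(\langle g\rangle_k-\langle g\rangle_j\big)-\mathcal E(\hat u_j-u_j,g).$$

The mean $\langle g\rangle_k=\sigma_t(K_k)/\pi_k$ equals $y_k/\pi_k+\tilde O(e^{-\gamma\beta})$ on traps and $\tilde O(e^{-\gamma\beta})$ on sinks. By Lemma 3, the sum is $(Ay)_j+\tilde O(e^{-(d+\gamma)\beta})$. By Lemma 4, the last term is at most

$$e^{2\delta\beta}\mathcal E(\hat u_j-u_j)+e^{-2\delta\beta}\mathcal E(g)=\tilde O(e^{-(d+3\delta)\beta})+e^{-2\delta\beta}\mathcal E(g)$$

in absolute value. By (9), the integral of $e^{-2\delta\beta}\mathcal E(g)$ over $[r,\infty)$ is at most $e^{-\delta\beta(r)}$.

Thus $dy-Ay\,dt$ has total variation on $(r,t]$ at most $o(1)+\int_r^te^{-(d+2\delta)\beta}d\tau$. Duhamel's formula and the contraction property of $S$ give (10). ∎

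We also need the Dirichlet form of the chain,

$$\mathcal D(y,z)=\sum_{j<k}c_{jk}(y_j-y_k)(z_j-z_k).$$

For vectors $y$ that vanish on the sinks, (2), (3) and $c_{jk}\ge-T_{jk}$ give

$$\sum_jy_j\dot q_j=-\mathcal D(y,x),\qquad \mathcal D(y,y)\ge y^\top Ty\ge\lambda_h\sum_j\pi_jy_j^2. \tag{11}$$

*Proof of Theorem 1.* For the level under consideration, write $I=\int^\infty e^{-(d+2\delta)\beta(t)}dt$.

*Necessity.* Suppose that $h$ does not drain. Then some solution of (3) has $|q(t)|\ge c>0$ for all large $t$.

We first show that $I<\infty$. For a trap, $-\partial_\beta\log\pi_j=\langle f-h\rangle_j\to0$, so $e^{\delta\beta}\pi_j$ is eventually increasing. By (11), $\Psi=e^{-\delta\beta}\sum_jq_j^2/\pi_j$ eventually satisfies $d\Psi\le-2\lambda_h\Psi\,dt$. Hence $\int^\infty\lambda_h\Psi\,dt<\infty$. Since $\lambda_h\Psi\gtrsim e^{-(d+\delta)\beta}$, we obtain $I<\infty$.

Conditional on survival until time $s$, the chain survives forever with probability tending to $1$ as $s\to\infty$. So for every large $s$, there is a trap $j$ from which it survives forever with probability at least $1/2$. Take $\sigma_s=\mathbf 1_{K_j}w/\pi_j$. For $s$ large enough, (10) gives $|p(t)|\ge1/4$ for all $t\ge s$.

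Since $\rho_s>0$ almost everywhere, there is $R$ with $\int(\sigma_s-R\rho_s)_+\le1/8$. As $f\ge h$ on the traps, $\mathbb P(f(X_t)\ge h)\ge1/(8R)$ for all $t\ge s$.

*Sufficiency.* Suppose that all trapping levels drain, and fix any $h>0$. We may assume that

$$\int^\infty e^{-(d-\delta)\beta(t)}dt=\infty. \tag{12}$$

At a trapping level, this holds because the exit rates are $\tilde O(e^{-d\beta})$ and cannot be integrable. At any other level, choose $d=d_{h'}/2$ for some trapping level $h'$.

Take $\sigma_s=\min(\rho_s,v_s)$. We claim that along some sequence $t_i\to\infty$,

$$p\to0\quad\text{and}\quad\mathcal E(g)\le e^{-(d-2\delta)\beta}. \tag{13}$$

If $I<\infty$, letting $t\to\infty$ and then $r\to\infty$ in (10) gives $p(t)\to0$, while (9) and (12) supply the sequence. If $I=\infty$, then (9) supplies a sequence with $\mathcal E(g)\le e^{-(d+\delta)\beta}$, and (7) gives $p_j\lesssim e^{-\gamma\beta}+e^{-\delta\beta/2}$ along it. This proves the claim. When $N=0$, the statement about $p$ is empty.

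On a sink, $\langle g\rangle_k\le e^{-\delta\beta}/2$ for large $\beta$. Markov's inequality, Lemma 2 and (13) give

$$\sigma_{t_i}\big(K_k\cap\{g>e^{-\delta\beta}\}\big)\le2e^{\delta\beta}\int_{K_k}|g-\langle g\rangle_k|\,\sigma_{t_i}\lesssim e^{(2\delta-\gamma)\beta}.$$

The mass on the traps and the mass outside $\bigcup_jK_j$ also tend to zero. Therefore $\int(\sigma_{t_i}-e^{-\delta\beta}w)_+\to0$.

Now $e^{-\delta\beta}w=e^{-\beta(f-(h-\delta))}$ and $\sigma_t\le\rho_t$. Hence (4) yields

$$m(h-\delta)\ge m_s(h+\delta)-\omega_{h+\delta}(s).$$

Letting $s\to\infty$ gives $m(h-\delta)\ge m(h+\delta)$. The nondecreasing function $m$ is thus locally constant on $(0,\infty)$. By (5), it equals $1$ everywhere, and the algorithm succeeds. ∎

### 3.2 The Quantization Parameter from the Perspective of the Tunneling Rate

Call a trapping level *regular* if $\pi_j/(\pi_i+\pi_j)$ has bounded variation on $[\beta_0,\infty)$ for all traps $i,j$. This is automatic when $N=1$.

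It also holds if, near each set $K_j\cap\{f=h\}$ with $j\le N$, the objective is real-analytic or has only nondegenerate critical points. In these cases, Laplace integrals with smooth amplitudes have complete asymptotic expansions in the terms $\beta^{-\alpha}(\log\beta)^l$, where $0\le l<n$ and $\alpha$ ranges over finitely many arithmetic progressions of positive rationals [1, Chapter 7]. Applying this to both $\pi_j$ and $\pi_j'$ gives

$$(\log\pi_j)'=-\frac{\alpha_j}\beta+\frac{l_j}{\beta\log\beta}+O\Big(\frac1{\beta\log^2\beta}\Big).$$

So $\log(\pi_j/\pi_i)$ is eventually monotone or has an integrable derivative. Either property implies regularity.

**Theorem 2.** *Let $h$ be a regular trapping level.*

*(a) If $\int^\infty\lambda_h(\beta(t))\,dt=\infty$, then $h$ drains.*

*(b) The converse holds if $N=1$, or if all critical points on $\{f=h+d_h\}$ are nondegenerate. In the latter case, up to constant factors,*

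$$\lambda_h(\beta)\asymp\frac{\beta^{-n/2}e^{-d_h\beta}}{\pi_1+\dots+\pi_N}. \tag{14}$$

*Proof.* (a) By regularity, every ratio $\pi_j/\pi_i$ has a limit in $[0,\infty]$. Say that $j$ is *lighter* than $i$ if this limit is zero. We prove $q_i\to0$ by induction, assuming it for all traps lighter than $i$. Put

$$r_j=\pi_j/\pi_i,\qquad \Psi_j=\sqrt{r_j^2+q_j^2}-r_j,\qquad \Psi=\sum_{j\le N}\Psi_j.$$

Since $q_j\le1$, we have $|\partial\Psi_j/\partial r_j|\le\min(1,r_j^{-2})\le4(1+r_j)^{-2}$. By regularity, the changes of $\beta$ therefore contribute a term of finite total variation to $\Psi$.

For the changes of $q$, put $z_j=q_j/r_j$ and $y_j=z_j/\sqrt{1+z_j^2}$, both extended by zero to the sinks. The map $z_j\mapsto y_j$ is increasing and 1-Lipschitz. By (11), the contribution to $\dot\Psi$ is

$$\sum_jy_j\dot q_j=-\frac{\mathcal D(y,z)}{\pi_i}\le-\frac{\mathcal D(y,y)}{\pi_i}\le-\lambda_h\sum_jr_jy_j^2 .$$

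Consequently $\Psi$ converges, and $\int^\infty\lambda_h\sum_jr_jy_j^2\,dt<\infty$.

For lighter traps, $\Psi_j\le q_j\to0$. For the others, $r_j$ is bounded below, so $r_jy_j^2\ge c\,q_j^2/r_j\ge c\,\Psi_j$. A positive limit of $\Psi$ would thus force $\int^\infty\lambda_h\,dt<\infty$. Hence $\Psi\to0$, and so $q_i\to0$.

(b) It suffices to find one fixed trap $j$ with $T_{jj}/\pi_j\le C\lambda_h$ for all large $\beta$. Indeed, $T_{jj}\ge\lambda_h\pi_j\gtrsim e^{-d\beta}$, so Lemma 3 bounds the exit rate from $j$ by $2T_{jj}/\pi_j$. If $\lambda_h(\beta(t))$ is integrable, the chain then stays at $j$ forever with positive probability.

For $N=1$, we have $T_{11}/\pi_1=\lambda_h$. In the nondegenerate case, we prove

$$T_{jj}\le C\beta^{-n/2}e^{-d\beta},\qquad \lambda_h\ge\frac{c\,\beta^{-n/2}e^{-d\beta}}{\pi_1+\dots+\pi_N}. \tag{15}$$

Regularity provides a trap with $\pi_j\ge c(\pi_1+\dots+\pi_N)$. Since $\lambda_h\le T_{jj}/\pi_j$, (15) implies both (14) and the required bound.

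There are finitely many critical points at height $h+d$. Near each one of index one, choose Morse coordinates in which $f=h+d-y_1^2+|y'|^2$. When a sublevel set crosses this height, one handle is attached at each critical point, and only handles of index one join components [11].

*Upper bound.* Remove the discs $\{y_1=0\}$ from $\{f<h+d+\epsilon\}$. For small fixed $\epsilon$, the sets $K_1,\dots,K_M$ then lie in distinct components. Take the indicator of the component containing $K_j$, and interpolate it linearly across the slabs $|y_1|\le\beta^{-1/2}$. Multiply it by a cutoff in $f$ that falls from $1$ to $0$ between $h+d+\epsilon/2$ and $h+d+3\epsilon/4$.

On a slab, the squared gradient is $O(\beta)$ and the integral of $w$ is $O(\beta^{-n/2}e^{-d\beta})$. The cutoff contributes $O(e^{-(d+\epsilon/2)\beta})$ to the energy. This proves the first bound in (15).

*Lower bound.* The handle description gives a piecewise smooth path from $K_j$ to a sink $K_k$ on which $f<h+d$, except at finitely many saddles crossed along their $y_1$-axes. Place balls $B_i$ of radius $\beta^{-1/2}$ along the path, at spacing $\beta^{-1/2}$. Let $s_i$ be the arclength from the center of $B_i$ to the nearest of these saddles.

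Taylor's formula gives $f\le h+d-cs_i^2+C/\beta$ on the doubled ball $2B_i$. The Poincaré inequality then gives

$$|[u]_{B_i}-[u]_{B_{i+1}}|^2\le C\beta^{n/2-1}\int_{2B_i}|\nabla u|^2\le C\beta^{n/2}e^{d\beta-c\beta s_i^2}\,\mathcal E(u).$$

Take square roots and sum, noting that $\sum_ie^{-c\beta s_i^2/2}$ is bounded. By (6) and Lemma 2, the means over the two end balls differ from $\langle u\rangle_j$ and $\langle u\rangle_k$ by $\tilde O(e^{(d/2-\gamma)\beta})\mathcal E(u)^{1/2}$. Hence $\langle u\rangle_j^2\le C\beta^{n/2}e^{d\beta}\mathcal E(u)$ whenever the sink means vanish. Multiplying by $\pi_j$ and summing proves the second bound. ∎

**Corollary 3.** *Suppose that $f$ has a trapping level.*

*(a) If $f$ is a Morse function, the algorithm succeeds if and only if*

$$\int^\infty e^{-D(x)\beta(t)}dt=\infty\quad\text{for every non-global local minimizer }x .$$

*(b) If $f$ is real-analytic and $\int^\infty\Lambda(\beta(t))\,dt=\infty$, the algorithm succeeds.*

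*Proof.* (a) Every trapping level is regular, and $\pi_j\asymp\beta^{-n/2}$ on traps. Thus (14) reads $\lambda_h\asymp e^{-d_h\beta}$. Apply Theorems 1 and 2.

(b) Every trapping level is again regular. Let $u$ have means $z$ that vanish on the sinks. For large $\beta$, we have $\pi_M\ge\sum_{j\le N}\pi_j$. Jensen's inequality then gives, for every constant $\theta$,

$$\int(u-\theta)^2w\ge\sum_{j\le N}\pi_j\big((z_j-\theta)^2+\theta^2\big)\ge\frac12\sum_{j\le N}\pi_jz_j^2 .$$

Since $\mathcal E(u)\ge\Lambda\min_\theta\int(u-\theta)^2w$, we get $\lambda_h\ge\Lambda/2$. Apply Theorems 1 and 2(a). ∎

For a Morse objective whose largest depth $d^*$ is attained, we note three consequences.

- **The quantization schedule.** Let $\tau_k$ be the time spent at $\bar h=k$. The model (1) succeeds if and only if
$$\sum_k\tau_k\exp\big(-2d^*\eta^2b^{2k}/C_q\big)=\infty .$$
It fails whenever $\tau_k\le e^{o(b^{2k})}$, although escape has positive probability at every stage.

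- **The critical schedule.** The schedule $\beta(t)=(\log t+\theta\log\log t)/d^*$ succeeds exactly when $\theta\le1$. In particular, the critical constant $c=d^*$ succeeds.

- **Flat minima.** Suppose that the deepest non-global minimum is unique, and replace its quadratic shape by $h+\sum_ix_i^4$. Then (14) gives $\lambda_h\asymp\beta^{-n/4}e^{-d^*\beta}$, so $\beta(t)=(\log t)/d^*$ succeeds exactly when $n\le4$. Wang and Zhu [18] found this kind of prefactor and dimension threshold for crossings between two global wells.

## 4 A Test Function for Which the Spectral Gap Is Insufficient

We now show that regularity cannot be removed from Theorem 2(a), and that analyticity cannot be weakened to smoothness in Corollary 3(b). The construction adapts the idea of a stochastic pump [13]. Mass that moves toward the exit during one stage of cooling is sent back during the next.

**Proposition 4.** *There are $f\in C^\infty(\mathbf R)$ and a step schedule satisfying the Assumption such that $\int^\infty\Lambda(\beta(t))\,dt=\infty$ but the algorithm fails.*

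*Proof.* **Wells of prescribed width.** Put $\beta_k=e^{k^3}$ and $L_k=e^{-k^2}$. Let $\xi$ be smooth and nondecreasing, with $\xi=0$ on $[0,1]$ and $\xi=1$ on $[2,\infty)$. Given $\ell_k\in[k^{-4}L_k,L_k]$, define

$$\phi(x)=\sum_{k\ge1}k^3\beta_k^{-1}\,\xi(|x|/\ell_k).$$

The series and all its derivatives converge uniformly. We have $\beta_k\phi=o(1)$ on $|x|\le\ell_k$ and $\beta_k\phi\ge k^3$ on $|x|\ge2\ell_k$. Thus the integral of $e^{-\beta_k\phi}$ over a fixed bounded neighborhood of $0$ is of order $\ell_k$.

**The objective.** Let $f$ take the values $0,2,1,2,1$ at $x=0,1,2,3,4$. Let it be monotone between these points and on each tail, with slope $\pm1$ far away. Near $x=2$ and $x=4$, use translates of functions $1+\phi$. Near $x=1$ and $x=3$, use translates of functions $2-\phi$.

At $h=1$ we have $d=1$. Trap 1 lies around $x=2$, trap 2 around $x=4$, and sink 3 around $x=0$. Let $B_1$ and $B_2$ be the integrals of $e^{\beta(f-2)}$ near $x=1$ and $x=3$. Choose the four sequences $(\ell_k)$ so that, at $\beta=\beta_k$,

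$$(\pi_1,\pi_2,B_1,B_2)\asymp\begin{cases}L_k\,(1,1,1,1),&k\text{ odd},\\ L_k\,(k^{-2},1,1,k^{-4}),&k\text{ even}.\end{cases}$$

**The tunneling chain.** Let $F_j$ be the distribution function of $\mathbf 1_{K_j}w/\pi_j$. Put $\chi_1=F_3-F_1$ and $\chi_2=F_1-F_2$. If $u$ has means $z$, then $y=(z_1-z_3,\,z_2-z_1)$ has entries $\int u'\chi_i$. Minimizing the energy under these constraints gives

$$z^\top Tz=y^\top\Gamma^{-1}y,\qquad \Gamma_{il}=\beta\int\chi_i\chi_l/w .$$

Here $\Gamma_{ii}\asymp\beta e^\beta B_i$. Also $\Gamma_{12}=O(\beta e^{\beta/2})$, since $\chi_1\chi_2$ is supported in $K_1$. It follows that

$$c_{13}\asymp(\beta e^\beta B_1)^{-1},\qquad c_{12}\asymp(\beta e^\beta B_2)^{-1},\qquad c_{23}=\tilde O(e^{-3\beta/2}).$$

Measure time during stage $k$ in units of $\theta_k=\beta_ke^{\beta_k}L_k^2$. We hold $\beta=\beta_k$ for the duration below. The table also lists the orders of the jump rates.

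| Stage | Duration | $2\to1$ | $1\to2$ | $1\to3$ |
|---|---|---|---|---|
| $k$ odd | $k^{-1}$ | $1$ | $1$ | $1$ |
| $k$ even | $k^{-5}$ | $k^4$ | $k^6$ | $k^2$ |

The rate $2\to3$ is $\tilde O(e^{-\beta_k/2})$ in these units. An even stage absorbs mass $O(k^{-3})$ and ends with $q_1\le e^{-ck}+Ck^{-2}$. Throughout the following odd stage $q_1=O(k^{-1})$, so that stage absorbs mass $O(k^{-2})$. These losses are summable, and a chain started late enough survives with positive probability. By Theorem 1, the algorithm fails.

**The spectral gap.** Muckenhoupt's weighted Hardy inequality [12] bounds $\Lambda^{-1}$ by $4\beta$ times the larger of

$$\sup_{x>0}\int_0^xe^{\beta f}\int_x^\infty e^{-\beta f}\qquad\text{and}\qquad\sup_{x<0}\int_x^0e^{\beta f}\int_{-\infty}^xe^{-\beta f}.$$

The second supremum is bounded, because $f$ is monotone on $x<0$ with a linear tail. In the first, the barrier tops and trap bottoms contribute at most $Ce^\beta(B_1+B_2)(\pi_1+\pi_2)$. All other pairs of points contribute $O(e^{(1-c)\beta})$. Therefore $\Lambda(\beta_k)\ge c/\theta_k$, and

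$$\int^\infty\Lambda(\beta(t))\,dt\ge c\sum_{k\text{ odd}}\frac1k=\infty. \qquad∎$$

## 5 Conclusion

For the diffusion model of quantization-based optimization, we have characterized global convergence by the absorption of finite tunneling chains. For Morse objectives, this gives Hajek's integral condition and an exact requirement on the time spent at each quantization level. For general smooth objectives, the integrated spectral gap does not decide convergence. It remains open whether the converse in Theorem 2(b) holds for all real-analytic objectives, where several traps at the same level may be separated by degenerate saddles.
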